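\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{oproblem}[theorem]{Open Problem}

\newcommand{\Ar}{\mathsf{Ar}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Fs}{F_{\mathsf{s}}}
\newcommand{\id}{\mathsf{id}}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{The Length of the Terminal-Coalgebra Chain of a Set Functor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{terminal coalgebra, set functor, transfinite iteration, convergence ordinal, ultrafilter}

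\begin{abstract}
We determine how many steps the iterative construction of a terminal coalgebra can take on the category of sets. The length of a set functor is the least limit ordinal at which its terminal-coalgebra chain converges. Given regular cardinals $\lambda\le\kappa$, we construct functors of lengths $\kappa$ and $\kappa+\lambda$ and, for uncountable $\kappa$, of length $\kappa+\lambda\cdot\omega$. We prove that no other lengths occur, assuming GCH and that there is no inner model with a measurable cardinal.

The second assumption alone implies that Worrell's bound for finitary functors governs all set functors: a chain that converges in countably many steps converges in $\omega+\omega$ steps. Some assumption is needed, since a strongly compact cardinal yields a set functor that takes exactly $\omega\cdot3$ steps. For functors preserving intersections, and for $\aleph_n$-accessible functors, the restrictions on the length hold in ZFC.
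\end{abstract}

\maketitle

\section{Introduction}

When state-based systems are modelled as coalgebras for a functor $F$, their behaviours form the terminal coalgebra $\nu F$. The standard construction of $\nu F$, due to Ad\'amek~\cite{A74} (for the dual case) and Barr~\cite{Barr}, uses the \emph{terminal-coalgebra chain}
\begin{equation}\label{eq:chain}
V_0=1,\qquad V_{\alpha+1}=FV_\alpha,\qquad V_\alpha=\lim_{\beta<\alpha}V_\beta\ \text{ for limit ordinals }\alpha .
\end{equation}
The chain \emph{converges in $\alpha$ steps} if the connecting map $FV_\alpha\to V_\alpha$ is invertible, and then $\nu F=V_\alpha$. On the category of sets this construction always succeeds: Ad\'amek and Koubek~\cite{AK95} proved that the chain converges whenever $\nu F$ exists. The question that remains is how long it takes.

For initial algebras the answer is known. Ad\'amek and Trnkov\'a~\cite{AT11} proved that the initial-algebra chain of a set functor, if it converges, takes either at most three steps or a regular cardinal number of steps. They pointed out that the dual answer must look different, because the finite power-set functor takes $\omega+\omega$ steps. Worrell~\cite{Worrell} showed that $\omega+\omega$ steps suffice for all finitary set functors. Ad\'amek, Milius, and Moss~\cite{AMM} found the same bound for several further classes, some of them not finitary. These results do not tell us whether $\omega\cdot3$ or $\omega^2$ can occur for a set functor, or which uncountable ordinals do.

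We treat arbitrary set functors with a terminal coalgebra. The \emph{length} of $F$ is the least limit ordinal $\alpha$ such that the chain converges in $\alpha$ steps, that is, such that $F$ preserves the limit $V_\alpha$. Our first main result is the counterpart of the Ad\'amek--Trnkov\'a theorem.

\begin{theorem}\label{T:A}
Consider the ordinals
\begin{equation}\label{eq:list}
\kappa,\qquad \kappa+\lambda,\qquad \kappa+\lambda\cdot\omega,
\end{equation}
where $\lambda\le\kappa$ are infinite regular cardinals and, in the third case, $\kappa$ is uncountable.
\begin{enumerate}
\item For each of these ordinals, some accessible set functor has a chain converging in exactly that many steps.
\item Assume that there is no inner model with a measurable cardinal, and that $2^\mu<\mu^{+\omega}$ for all infinite cardinals $\mu$. Then the length of every set functor with a terminal coalgebra is one of these ordinals.
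\end{enumerate}
\end{theorem}

The second assumption is a weak form of GCH, and both assumptions hold if $V=L$. The only countable ordinals in~\eqref{eq:list} are $\omega$ and $\omega+\omega$. For this part of the classification no cardinal arithmetic is needed, but large cardinals do matter.

\begin{theorem}\label{T:B}
Consider the following statement: every set functor whose terminal-coalgebra chain converges in countably many steps has $\nu F=V_{\omega+\omega}$.
\begin{enumerate}
\item It is true if there is no inner model with a measurable cardinal.
\item It is false if there is a strongly compact cardinal.
\end{enumerate}
\end{theorem}

Thus the statement is independent of ZFC, provided that a strongly compact cardinal is consistent.

The shape of~\eqref{eq:list} reflects two tasks that the chain has to perform. It first separates the elements of $\nu F$, and we prove that this takes a regular cardinal number $\kappa$ of steps (Section~\ref{S:sep}). It then removes the elements of $V_\kappa$ that are not behaviours, which gives the regular cardinal $\lambda$ (Section~\ref{S:length}). However, $V_\kappa$ can have greater cardinality than $\nu F$. Operations of $F$ that are trivial on $\nu F$ can then produce new unwanted elements while the old ones are being removed. If one of these survives the first $\lambda$ steps, the process repeats exactly $\omega$ times.

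\subsection*{Other contributions}
Several cases need no assumption beyond ZFC. The lengths of set functors preserving nonempty intersections are precisely the ordinals $\kappa$ and $\kappa+\omega$ with $\kappa$ regular (Proposition~\ref{P:int} and Section~\ref{S:ex}). The length of every $\aleph_n$-accessible set functor appears in~\eqref{eq:list} (Corollary~\ref{C:list}). The bound $\kappa+\kappa$, which Worrell's argument gives for $\kappa$-accessible set functors, is attained for every regular $\kappa$ (Example~\ref{E:two}).

In all cases covered by our classification, the exact number of steps equals the length, unless it is $0$, $1$, or $\kappa+1$. We do not know whether $\kappa+1$ occurs. It could do so only for a functor that is constant on nonempty finite sets (Remark~\ref{R:succ}).

\subsection*{Related work}
The monograph~\cite{AMM25} is the general reference. Ad\'amek et al.~\cite{ALMMS} proved that the functor of subsets of cardinality less than a regular $\kappa$ takes $\kappa+\omega$ steps, and Levy~\cite{Levy} studied the surplus elements in such chains. Recent work on convergence concerns finitary functors on other categories. Flynn-Connolly, Basold, and Ford~\cite{FBF} show that $\omega+\omega$ steps need not suffice on abelian groups, and Ad\'amek and Sousa~\cite{AS26} study the presheaf categories to which the results of~\cite{AMM} apply.

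The filters of supports that we use go back to Trnkov\'a~\cite{Trnkova} and Koubek~\cite{Koubek}. The assumption on inner models enters only through a theorem of Donder~\cite{Donder}. Proposition~\ref{P:Ulam} adapts Ulam's matrix argument~\cite{Ulam}, in the spirit of Mazur's work on sequentially continuous maps~\cite{Mazur}.

\section{Preliminaries}

We work in ZFC. Regular cardinals are infinite and limit ordinals are nonzero. Sums and products of numbers of steps are ordinal operations. We write $\mu^{+n}$ for the $n$th cardinal successor of $\mu$, and $\mu^{+\omega}$ for the supremum of these cardinals.

\subsection{The Terminal-Coalgebra Chain}
Every accessible set functor has a terminal coalgebra~\cite{Barr}, and the chain of every set functor with a terminal coalgebra converges~\cite{AK95,AT11}. Throughout, $F$ is a set functor with a terminal coalgebra $T$. We identify $FT$ with $T$ along the structure map.

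If $F1=\emptyset$, the chain converges in one step. So we assume that $F1\ne\emptyset$, and then $T$ and all $V_\alpha$ are nonempty. Surjections split, and so do injections with nonempty domain. Hence $F$ preserves both. For $\emptyset\neq A\subseteq X$ we regard $FA$ as a subset of $FX$.

The connecting maps of~\eqref{eq:chain} are denoted by $v_{\alpha,\beta}\colon V_\alpha\to V_\beta$. Every coalgebra $c\colon C\to FC$ has a canonical cone $c_\alpha\colon C\to V_\alpha$, with $c_{\alpha+1}=Fc_\alpha\cdot c$, and these cones commute with homomorphisms. We write $a_\alpha\colon T\to V_\alpha$ for the cone of $T$, so $a_{\alpha+1}=Fa_\alpha$. The chain converges in $\alpha$ steps iff $a_\alpha$ is bijective. The next observation is standard.

\begin{lemma}\label{L:self}
If $\emptyset\ne A\subseteq V_\alpha$ and $A\subseteq v_{\alpha+1,\alpha}[FA]$, then $A\subseteq a_\alpha[T]$.
\end{lemma}
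\begin{proof}
Choose $c\colon A\to FA$ with $v_{\alpha+1,\alpha}(c(x))=x$ for all $x\in A$. By induction on $\beta\le\alpha$, the map $c_\beta$ is the restriction of $v_{\alpha,\beta}$. Thus $c_\alpha$ is the inclusion, and it factorizes through $a_\alpha$.
\end{proof}

Let $E_\alpha$ be the kernel equivalence of $a_\alpha$. These relations decrease, and at limit ordinals they are intersections. For $f,g\colon X\to T$ and $s,t\in FX$ we have
\begin{equation}\label{eq:E}
Ff(s)\mathrel{E_{\alpha+1}}Fg(t)\quad\text{iff}\quad F(a_\alpha\cdot f)(s)=F(a_\alpha\cdot g)(t).
\end{equation}
In particular, $E_{\alpha+1}$ is the kernel of $FT\to F(T/E_\alpha)$, so it depends only on $E_\alpha$. If $E_\alpha=E_{\alpha+1}$, then all later relations equal $E_\alpha$. Since the chain converges, $a_\alpha$ is then injective.

\begin{defn}
The \emph{separation ordinal} of $F$ is the least $\kappa$ for which $a_\kappa$ is injective.
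\end{defn}

The map $a_1$ is surjective, so if $\kappa\le1$ the chain converges in one step and the length is $\omega$. Until the end of Section~\ref{S:length}, $\kappa$ denotes the separation ordinal, and we assume that $\kappa\ge2$.

\subsection{Supports}

\begin{defn}
Let $t\in FX$, with $X\neq\emptyset$. A set $A\subseteq X$ \emph{supports} $t$ if $Ff(t)=Fg(t)$ whenever $f,g\colon X\to Y$ agree on $A$. A subset of $X$ is \emph{null} (for $t$) if its complement supports $t$, and \emph{positive} otherwise. The \emph{arity} of $t$ is the least cardinality of a support. If it is $0$, then $t$ is \emph{constant}.
\end{defn}

For regular $\mu$, the functor $F$ is $\mu$-accessible iff all arities are less than $\mu$.

\begin{lemma}\label{L:supp}
Let $t\in FX$ and $f\colon X\to Y$.
\begin{enumerate}
\item The supports of $t$ form a filter, possibly improper. A nonempty set $A$ supports $t$ iff $t\in FA$.
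\item If $A$ supports $t$, then $f[A]$ supports $Ff(t)$. If $f$ is injective and $B$ supports $Ff(t)$, then $f^{-1}[B]$ supports $t$.
\item Let $Y_u$ $(u\in X)$ be pairwise disjoint subsets of $Y$, and let $f,g\in\prod_uY_u$. Then $Ff(t)=Fg(t)$ iff $\{u: f(u)\ne g(u)\}$ is null.
\item Constant elements of $FX$ with the same image in $F1$ are equal.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $f$ and $g$ agree on $A\cap B$, then the map equal to $f$ on $A$ and to $g$ elsewhere agrees with $g$ on $B$. For the second claim, compare $\id_X$ with a retraction onto $A$.

(2) The first claim is clear. For the second, two maps on $X$ that agree on $f^{-1}[B]$ extend along $f$ to maps on $Y$ that agree on $B$.

(3) Apply (2) to $B=g[X]$, noting that $f^{-1}[B]=\{u:f(u)=g(u)\}$.

(4) A constant element is fixed by $Fh$ for every constant map $h\colon X\to X$.
\end{proof}

By (1) and (2), we may replace $X$ by a nonempty support $A$ of $t$. This changes neither the arity nor which subsets of $A$ are positive.

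\begin{notation}
Put $\theta=|T|$. A set is \emph{small} if it has at most $\theta$ elements. If $X$ is small and nonempty, then $FX$ embeds into $FT=T$, so it is small too. The elements of these sets $FX$ are called \emph{operations}. We write $\Ar$ for the set of infinite cardinals $\mu$ such that some operation has arity at least $\mu$.
\end{notation}

\begin{lemma}\label{L:theta}
There is a nonconstant operation, $\theta$ is infinite, and every operation has arity less than $\theta$.
\end{lemma}
\begin{proof}
Since $a_1\colon FT\to F1$ is not injective, Lemma~\ref{L:supp}(4) yields a nonconstant element of $FT$.

Suppose that $T$ is finite. Then so is $\kappa$, and $F$ takes the non-injective map $T\to T/E_{\kappa-1}$ to a bijection. The image $A\subsetneq T$ of a section therefore supports every element of $FT$. So does the image of $A$ under each permutation of $T$. These finitely many sets have empty intersection, so all elements of $FT$ are constant, a contradiction.

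Finally, suppose that $t\in F\theta$ has arity $\theta$. For $h\colon\theta\to\theta$, the element $F\langle\id,h\rangle(t)$ lies in the small set $F(\theta\times\theta)$. Choose maps $h_\xi$ $(\xi<\theta)$ that yield all these elements, and choose $h$ with $h(u)\notin\{h_\xi(u):\xi\le u\}$ for all $u$. Then $h$ agrees with each $h_\xi$ at fewer than $\theta$ points. This contradicts Lemma~\ref{L:supp}(3).
\end{proof}

\subsection{Decomposable Functors}
For an ordinal-valued map $r$, we abbreviate $\{u:r(u)\ge\beta\}$ to $\{r\ge\beta\}$, and similarly for $\{r<\beta\}$.

\begin{defn}
A \emph{$\rho$-decomposition} consists of an operation $t\in FX$ and a map $r\colon X\to\rho$ such that $\{r\ge\beta\}$ is positive for all $\beta<\rho$. The functor $F$ is \emph{decomposable} if it has a $\rho$-decomposition for every regular $\rho\in\Ar$.
\end{defn}

An operation with at least $\rho$ positive singletons yields a $\rho$-decomposition: map those points onto $\rho$. For the general case we use two known results; see also~\cite[Thms.~1.6 and~2.1]{Lipparini}. An ultrafilter on $X$ is \emph{uniform} if all its members have cardinality $|X|$.

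\begin{theorem}\label{T:uf}
Let $U$ be a uniform ultrafilter on a cardinal $\mu$, and let $\rho<\mu$ be regular.
\begin{enumerate}
\item \textup{(Donder~\cite[Thm.~4.5]{Donder})} If there is no inner model with a measurable cardinal, then there are $A_\beta\in U$ $(\beta<\rho)$ such that each point lies in $A_\beta$ for only finitely many $\beta$.
\item \textup{(\v Cudnovski\u\i{} and \v Cudnovski\u\i~\cite{CC}, Kunen and Prikry~\cite{KP})} If $\mu<\aleph_\omega$, then there is a decreasing sequence $A_\beta\in U$ $(\beta<\rho)$ with empty intersection.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{P:dec}
The functor $F$ is decomposable in each of the following cases:
\begin{enumerate}
\item there is no inner model with a measurable cardinal;
\item all operations have arity less than $\aleph_\omega$;
\item $F$ preserves nonempty intersections.
\end{enumerate}
\end{proposition}
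\begin{proof}
Let $\rho$ be regular and let $t\in FX$ be an operation of arity $\mu\ge\rho$. We may assume that $|X|=\mu$. All supports have cardinality $\mu$, so they lie in a uniform ultrafilter $U$. Every member of $U$ is positive. If $\rho=\mu$, let $r$ be a bijection. Otherwise, in cases (1) and (2), take the sets $A_\beta$ of Theorem~\ref{T:uf} and put $r(u)=\sup\{\beta:u\in A_\beta\}<\rho$. Then $A_\beta\subseteq\{r\ge\beta\}$.

In case (3), fix $x\in X$. There is a least support $A$ containing $x$, and $\{u\}$ is positive for every $u\in A\setminus\{x\}$.
\end{proof}

\section{The Separation Ordinal Is Regular}\label{S:sep}

In this section $F$ is decomposable. The idea is that a failure to separate two elements at a regular stage $\rho$ can be reproduced at later stages of cofinality $\rho$. This requires many disjoint copies of the data involved, so we keep track of such copies.

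\begin{defn}
An \emph{$\alpha$-cluster} is a subset of an $E_\alpha$-class. For a cardinal $0<\mu<\theta$, we write $P(\alpha,\mu)$ if there are $\theta$ pairwise disjoint $\alpha$-clusters of cardinality $\mu$. The ordinal $\alpha$ is \emph{rich} if $P(\alpha,\mu)$ holds for all finite $\mu>0$ and all $\mu\in\Ar$.
\end{defn}

By Lemma~\ref{L:theta}, the ordinal $0$ is rich. Clearly $\kappa$ is not.

\begin{lemma}\label{L:gadget}
Let $t\in FX$ be a nonconstant operation. For each $u\in X$, let $\alpha_u$ be an ordinal and $Y_u$ a set such that $P(\alpha_u,|Y_u|)$ holds. Then there are maps $g_i\colon\prod_uY_u\to T$ $(i<\theta)$ with pairwise disjoint images such that
\begin{enumerate}
\item $g_i(y)=g_i(y')$ iff $\{u:y_u\ne y'_u\}$ is null;
\item $g_i(y)\mathrel{E_{\gamma+1}}g_i(y')$ whenever $\{u:y_u\ne y'_u\text{ and }\alpha_u<\gamma\}$ is null.
\end{enumerate}
\end{lemma}
\begin{proof}
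We first choose pairwise disjoint $\alpha_u$-clusters $C_{i,u}$ of cardinality $|Y_u|$, for $(i,u)\in\theta\times X$. Since $|Y_u|<\theta$, there is an injection $p\colon\theta\times X\to\theta$ with $p(i,u)\ge|Y_u|$. Treat the pairs in the order of their positions $p(i,u)$. Before position $\xi$, at most $|\xi|\cdot|\xi|<\theta$ points have been used. So one of the $\theta$ disjoint candidates misses all of them.

Take bijections $k_{i,u}\colon Y_u\to C_{i,u}$, and put $g_i(y)=Ff(t)\in FT=T$, where $f(u)=k_{i,u}(y_u)$. The images are disjoint by Lemma~\ref{L:supp}(2), since $\emptyset$ does not support $t$. Claim (1) is Lemma~\ref{L:supp}(3), and claim (2) follows from~\eqref{eq:E}.
\end{proof}

\begin{lemma}\label{L:amplify}
\begin{enumerate}
\item If $\alpha$ is rich, so is $\alpha+1$.
\item If $P(\alpha,n)$ holds for all finite $n>0$, then $\alpha$ is rich.
\end{enumerate}
\end{lemma}
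\begin{proof}
(1) Apply Lemma~\ref{L:gadget} to any nonconstant operation, with $\alpha_u=\alpha$ and $Y_u=\mu$. Each $g_i$ takes the constant tuples to an $(\alpha+1)$-cluster of cardinality $\mu$.

(2) We prove $P(\alpha,\mu)$ by induction on $\mu\in\Ar$. Let $(t,r)$ be a $\rho$-decomposition, where $\rho=\cf\mu$. Let $(\mu_\beta)_{\beta<\rho}$ be an increasing cofinal sequence of nonzero ordinals in $\mu$. By the induction hypothesis, Lemma~\ref{L:gadget} applies with $\alpha_u=\alpha$ and $Y_u=\mu_{r(u)}$. For $\xi<\mu$, put $y^\xi_u=\xi$ if $\xi<\mu_{r(u)}$, and $y^\xi_u=0$ otherwise. Any two of these tuples differ throughout some set $\{r\ge\beta\}$, which is positive. Hence $\{g_i(y^\xi):\xi<\mu\}$ is an $\alpha$-cluster of cardinality $\mu$.
\end{proof}

\begin{defn}
Let $\rho$ be regular. A \emph{$\rho$-filtration} of a set $Z$ is a decreasing sequence $(R_\beta)_{\beta<\rho}$ of equivalence relations whose intersection is the diagonal. We write $p_\beta\colon Z\to Z/R_\beta$ for the quotient maps. The functor $F$ is \emph{$\rho$-separating} if the maps $Fp_\beta$ are jointly injective for every $\rho$-filtration of a nonempty small set.
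\end{defn}

\begin{remark}\label{R:sep}
\begin{enumerate}
\item For a $\rho$-filtration of any set, the maps $Fp_\beta$ separate any two distinct elements of arity less than $\rho$. Indeed, some $p_\beta$ is injective on a common nonempty support. So if $F$ is not $\rho$-separating, then $\rho\in\Ar$.
\item If $\rho<\kappa$ is regular, then $F$ is not $\rho$-separating. Indeed, take a pair in $E_\rho\setminus E_{\rho+1}$. Its images in $F(T/E_\rho)$ are distinct, but its images in $F(T/E_\beta)$ are equal for all $\beta<\rho$.
\end{enumerate}
Neither observation uses decomposability.
\end{remark}

\begin{lemma}\label{L:transport}
Let $\alpha$ be a limit ordinal of cofinality $\rho$ such that all $\gamma<\alpha$ are rich. If $F$ is not $\rho$-separating, then $\alpha$ is rich.
\end{lemma}
\begin{proof}
Take a $\rho$-filtration $(R_\beta)$ of a small set $Z$ and distinct $s,s'\in FZ$ merged by all $Fp_\beta$. Restrict $Z$ to the union of supports of $s$ and $s'$ of least cardinality. By Remark~\ref{R:sep}(1), both $\rho$ and $|Z|$ then lie in $\Ar$. By Lemma~\ref{L:supp}(4), we may assume that $s$ is nonconstant. Fix a $\rho$-decomposition $t\in FX$, $r\colon X\to\rho$, and a strictly increasing cofinal sequence $(\gamma_\beta)_{\beta<\rho}$ in $\alpha$.

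(1) We prove $P(\alpha,2)$. Apply Lemma~\ref{L:gadget} to $t$, with $\alpha_u=\gamma_{r(u)}$ and $Y_u=Z/R_{r(u)}$. Define
\[
h_i\colon Z\to T,\qquad h_i(z)=g_i\bigl((p_{r(u)}(z))_{u\in X}\bigr).
\]
The tuples belonging to distinct points of $Z$ differ throughout some set $\{r\ge\beta\}$. Hence the maps $h_i$ are injective, and their images are disjoint.

If $z\mathrel{R_\beta}z'$, then the two tuples agree on $\{r<\beta\}$. By Lemma~\ref{L:gadget}(2), the map $a_{\gamma_\beta}\cdot h_i$ thus factorizes through $p_\beta$. By~\eqref{eq:E}, the distinct elements $Fh_i(s)$ and $Fh_i(s')$ are related by every $E_{\gamma_\beta+1}$. So they form an $\alpha$-cluster.

If $s'$ is nonconstant, these $\theta$ clusters are pairwise disjoint, by Lemma~\ref{L:supp}(2). If $s'$ is constant, then $Fh_i(s')$ does not depend on $i$, and the elements $Fh_i(s)$ form one $\alpha$-cluster of cardinality $\theta$. In both cases $P(\alpha,2)$ holds.

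(2) We prove $P(\alpha,n)$ for all finite $n>0$. Suppose first that all sets $\{r<\beta\}$ with $\beta<\rho$ are null. Apply Lemma~\ref{L:gadget} with $\alpha_u=\gamma_{r(u)}$ and $Y_u=n$. Each $g_i$ takes the constant tuples to $n$ distinct elements that are related by every $E_{\gamma_\beta+1}$, as required.

Otherwise, $X$ is a disjoint union of two positive sets. Assuming $P(\alpha,n)$, apply Lemma~\ref{L:gadget} with $\alpha_u=\alpha$ and $Y_u=n$. The tuples that are constant on each of the two parts give $P(\alpha,n^2)$. Starting from (1), we obtain $P(\alpha,n)$ for all $n$.

Now Lemma~\ref{L:amplify}(2) completes the proof.
\end{proof}

\begin{theorem}\label{T:sep}
The separation ordinal $\kappa$ of a decomposable functor $F$ is a regular cardinal. It is the least regular cardinal $\rho$ such that $F$ is $\rho$-separating.
\end{theorem}
\begin{proof}
Let $\kappa'$ be the least regular cardinal with $\kappa'\ge\kappa$. We show by induction that all $\alpha<\kappa'$ are rich. The successor step is Lemma~\ref{L:amplify}(1). If $\alpha<\kappa'$ is a limit ordinal, then $\cf\alpha<\kappa$ by the choice of $\kappa'$, so Remark~\ref{R:sep}(2) and Lemma~\ref{L:transport} apply.

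Since $\kappa$ is not rich, $\kappa=\kappa'$. Lemma~\ref{L:transport} for $\alpha=\kappa$ now shows that $F$ is $\kappa$-separating. Minimality is Remark~\ref{R:sep}(2).
\end{proof}

Note that $\kappa\le\theta$, because the relations $E_\alpha\subseteq T\times T$ decrease strictly for $\alpha\le\kappa$.

\begin{corollary}\label{C:chains}
The supports of an element of arity at most $\theta$ are closed under intersections of decreasing $\kappa$-sequences.
\end{corollary}
\begin{proof}
We may assume that the element is an operation $t\in FX$. Let $(A_\beta)_{\beta<\kappa}$ be decreasing supports with intersection $A$. Let $Z$ consist of two copies of $X$ glued along $A$, with injections $f,g\colon X\to Z$. Gluing further along $A_\beta$ defines a $\kappa$-filtration of $Z$, and every $Fp_\beta$ merges $Ff(t)$ and $Fg(t)$. Hence $Ff(t)=Fg(t)$. By Lemma~\ref{L:supp}(2), the set $f^{-1}[g[X]]=A$ supports $t$.
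\end{proof}

\section{Countable Convergence}

We continue to assume that $F$ is decomposable. Theorem~\ref{T:sep} speaks only about small sets, so we next compare the cardinalities of $V_\kappa$ and $T$.

\begin{lemma}\label{L:size}
\begin{enumerate}
\item We have $\theta^{<\kappa}=\theta$. The sets $V_\alpha$ with $\alpha<\kappa$ are small, and $|V_\kappa|\le\theta^\kappa$.
\item If $\kappa\in\Ar$ or $\kappa=\omega$, then $V_\kappa$ is small.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu$ be an infinite cardinal such that all regular $\rho\le\mu$ lie in $\Ar$. We prove $\theta^\mu=\theta$ by induction on $\mu$. By Lemma~\ref{L:theta}, we have $\mu\le\theta$. So by the induction hypothesis, the set $S$ of sequences in $\theta$ of length less than $\mu$ is small. If $\mu$ is singular, then $\theta^\mu\le|S|^{\cf\mu}=\theta$. If $\mu$ is regular, take a $\mu$-decomposition $t\in FX$, $r\colon X\to\mu$. For $z\colon\mu\to\theta$ put $f_z(u)=(u,z|_{r(u)})$. By Lemma~\ref{L:supp}(3), the map $z\mapsto Ff_z(t)$ is an injection into the small set $F(X\times S)$.

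By Remark~\ref{R:sep}, this applies to all infinite $\mu<\kappa$, and (1) follows by induction on $\alpha$. If $\kappa\in\Ar$, it also applies to $\mu=\kappa$, so $V_\kappa$ is small. It remains to consider $\kappa=\omega\notin\Ar$, where all operations have finite arity.

(a) Suppose that some $s\in Fn$ has arity $n\ge2$. For $x\colon n\to T$ we write $s(x_1,\dots,x_n)$ for $Fx(s)\in T$. If the $x_i$ are distinct, they form the least support of this element. Since $E_1\ne E_0$, there is $p\in T$ such that $a_1(p)$ is not the image of $s$ in $F1$. Then $p$ is not a value of $s$. The set
\[
K=\{s(p,x_2,\dots,x_n): p,x_2,\dots,x_n\text{ distinct}\}
\]
has cardinality $\theta$ and does not contain $p$. None of its elements is supported by $T\setminus\{p\}$.

Choose pairwise disjoint $(n-1)$-tuples $k_\xi$ $(\xi<\theta)$, each consisting of distinct elements of $K$. Terminality, applied to a coalgebra carried by $\theta^\omega+T$, yields a map $b\colon\theta^\omega\to T$ with
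\[
b(z_0,z_1,\dots)=s\bigl(k_{z_0},\,b(z_1,z_2,\dots)\bigr).
\]
No value of $b$ equals $p$. Hence all values of $b$ are supported by $T\setminus\{p\}$, and so they lie outside $K$. The least support of $b(z_0,z_1,\dots)$ therefore determines both $z_0$ and $b(z_1,z_2,\dots)$. Thus $b$ is injective, and $|V_\omega|\le\theta^\omega=\theta$.

(b) Suppose that all operations have arity at most $1$. Let $x\in V_\omega$ have the components $x_n\in V_n$. Then $x_{n+1}=Fy_n(x_1)$ for some $y_n\colon1\to V_n$. If $x_1$ is nonconstant, the $y_n$ are unique, so they are the components of a map $y\colon1\to V_\omega$. If $x_1$ is constant, take any $y\colon1\to V_\omega$. In both cases $x=v_{\omega+1,\omega}(Fy(x_1))$. By Lemma~\ref{L:self}, $V_\omega=a_\omega[T]$.
\end{proof}

\begin{theorem}\label{T:gap}
For a decomposable functor, the following are equivalent:
\begin{enumerate}
\item the terminal-coalgebra chain converges in countably many steps;
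\item $a_\omega\colon\nu F\to V_\omega$ is injective;
\item $v_{\omega+1,\omega}\colon FV_\omega\to V_\omega$ is injective;
\item the terminal-coalgebra chain converges in $\omega+\omega$ steps.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (4) implies (1). By Theorem~\ref{T:sep}, (1) implies (2). Moreover, (3) gives $E_{\omega+1}=E_\omega$, and hence (2).

Assume (2), that is, $\kappa=\omega$. Then $V_\omega$ is small and $F$ is $\omega$-separating, which gives (3). So the sets $V_{\omega+n}$ form a decreasing sequence of subsets of $V_\omega$, with the nonempty intersection $V_{\omega+\omega}$. By Corollary~\ref{C:chains}, $F$ preserves this intersection. This is (4).
\end{proof}

Together with Proposition~\ref{P:dec}, this proves Theorem~\ref{T:B}(1). It also shows that Worrell's method (see~\cite[Section~2.5]{AMM}), in which one proves (3) and then takes an intersection, applies to every decomposable functor whose chain converges in countably many steps.

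\section{Elements of Large Arity}

For uncountable $\kappa$, the set $V_\kappa$ need not be small. Then $FV_\kappa$ can have elements of arity greater than $\theta$, about which Theorem~\ref{T:sep} says nothing. We show that maps into small sets cannot distinguish such elements from elements of small arity, as long as the arity is less than $\theta^{+\omega}$.

\begin{proposition}\label{P:Ulam}
Let $F$ be decomposable with $\kappa\notin\Ar$, and let $t\in FX$, where $0<|X|<\theta^{+\omega}$. Then there is a set $B\subseteq X$ with $|B|<\kappa$ such that $Ff(t)=Fg(t)$ whenever $Y$ is small and $f,g\colon X\to Y$ agree on $B$.
\end{proposition}
\begin{proof}
For small $X$, this is the assumption $\kappa\notin\Ar$. Suppose that the claim holds for all sets of cardinality at most $\mu=\theta^{+n}$, and let $X=\mu^+$. By Lemma~\ref{L:size}(1) and Hausdorff's formula, $\mu^{<\kappa}=\mu$.

For $S\subseteq X$, let $e_S\colon X\to X$ fix the points of $S$ and send all other points to $0$. Note that $e_S\cdot e_{S'}=e_{S\cap S'}$. Put $t_S=Fe_S(t)$.

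(1) There is a set $S_*$ of cardinality at most $\kappa$ such that $t_S=t_{S_*}$ for all $S\supseteq S_*$ of cardinality at most $\kappa$. Otherwise, there is an increasing sequence $(S_i)_{i<\kappa}$ of sets of cardinality at most $\kappa$ with $t_{S_{i+1}}\ne t_{S_i}$ for all $i$. Let $S$ be its union. The small set $S\cup\{0\}$ supports $t_S$, so $t_S$ has arity less than $\kappa$. Hence some $S_i\cup\{0\}$ supports it. But then $t_{S_j}=Fe_{S_j}(t_S)=t_S$ for all $j\ge i$, a contradiction.

Since $t_{S_*}$ has arity less than $\kappa$, it suffices to prove $Ff(t)=Ff(t_{S_*})$ for every map $f$ from $X$ to a small set. Fix $f$ and put $\varphi(S)=Ff(t_S)$. We have to show that $\varphi(X)=\varphi(S_*)$.

(2) Let $\Q$ be a partition of $X$ into at most $\mu$ blocks, on each of which $f$ is constant. If $S$ is a union of blocks, then $f\cdot e_S$ factorizes through the quotient map $X\to\Q$. Apply the induction hypothesis to the image of $t$ in $F\Q$. We obtain $\Q'\subseteq\Q$ with $|\Q'|<\kappa$ such that $\varphi(S)=\varphi(S')$ whenever $S$ and $S'$ are unions of blocks that include the same members of $\Q'$.

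(3) Choose injections $j_\eta\colon\eta\to\mu$ for all $\eta<\mu^+$. Let $\xi<\mu^+$ be an ordinal with $S_*\subseteq\xi$. Consider the partition in which every $\eta\le\xi$ forms a block by itself, and the points $\eta>\xi$ are grouped according to $(j_\eta(\xi),f(\eta))$. By (2), there are sets $B_\xi\subseteq\xi+1$ and $D_\xi\subseteq\mu$, both of cardinality less than $\kappa$, such that
\[
\varphi(X)=\varphi(S_*\cup B_\xi\cup A_\xi),\qquad\text{where }A_\xi=\{\eta>\xi:j_\eta(\xi)\in D_\xi\}.
\]
Since $\mu^{<\kappa}=\mu$, there are $\mu^+$ ordinals $\xi$ with the same set $D_\xi=D$. By the $\Delta$-system lemma~\cite[Thm.~II.1.6]{Kunen}, there is a set $I$ of $\kappa$ of them such that the sets $B_\xi$ $(\xi\in I)$ have a common pairwise intersection $R$.

(4) Put $S=S_*\cup R$ and $C_\xi=(B_\xi\cup A_\xi)\setminus S$. A point $\eta$ lies in $B_\xi\setminus R$ for at most one $\xi\in I$. Since $j_\eta$ is injective, it lies in $A_\xi$ for at most $|D|$ indices $\xi\in I$. So the set $I_\eta=\{\xi\in I:\eta\in C_\xi\}$ has fewer than $\kappa$ elements.

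Partition the points $\eta\in X$ according to $f(\eta)$, to $I_\eta$, and to membership in $S$. There are at most $\theta\cdot\kappa^{<\kappa}=\theta$ blocks, so (2) provides a family $\Q'$. By regularity of $\kappa$, some $C_\xi$ with $\xi\in I$ misses all blocks in $\Q'$. Using (3), (2), and (1) in turn, we obtain
\[
\varphi(X)=\varphi(S\cup C_\xi)=\varphi(S)=\varphi(S_*).\qedhere
\]
\end{proof}

\begin{defn}
The functor $F$ is \emph{tame} if it is decomposable and all elements of $FV_\kappa$ have arity less than $\theta^{+\omega}$.
\end{defn}

\begin{notation}
We write $W=V_\kappa$ and $v=v_{\kappa+1,\kappa}\colon FW\to W$. The set of elements of $FX$ of arity at most $\theta$ is denoted by $\Fs X$.
\end{notation}

\begin{corollary}\label{C:tame}
If $F$ is tame, then $v$ is injective on $\Fs W$, and $v[FA]=v[\Fs A]$ for all nonempty $A\subseteq W$.
\end{corollary}
\begin{proof}
Two elements are merged by $v$ iff they are merged by all $Fv_{\kappa,\alpha}$ with $\alpha<\kappa$. So the first claim holds because $F$ is $\kappa$-separating.

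The second claim is trivial if $W$ is small. Otherwise $\kappa\notin\Ar$, by Lemma~\ref{L:size}(2). Given $t\in FA$, take a nonempty support $X\subseteq A$ with $|X|<\theta^{+\omega}$. Let $e\colon X\to X$ be a retraction onto a nonempty set $B$ as in Proposition~\ref{P:Ulam}. Then $Fe(t)\in\Fs A$. Since the sets $V_\alpha$ with $\alpha<\kappa$ are small, $v(Fe(t))=v(t)$.
\end{proof}

\section{The Possible Lengths}\label{S:length}

We now follow the chain beyond the separation ordinal. Put $W_\beta=V_{\kappa+\beta}$, and regard $T$ as a subset of $W_\beta$ via $a_{\kappa+\beta}$. The connecting maps restrict to the identity on $T$, and $F$ takes the inclusion $T\subseteq W_\beta$ to the inclusion $T\subseteq W_{\beta+1}$. The elements of $W_\beta\setminus T$ are called \emph{spurious}. The chain converges in $\kappa+\beta$ steps iff $W_\beta$ has no spurious elements. For a limit ordinal $\beta$, an element of $W_\beta$ is spurious iff one of its components is.

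Define subsets $J_\beta\subseteq W$ by
\[
J_0=W,\qquad J_{\beta+1}=v[FJ_\beta],\qquad J_\beta=\bigcap_{\gamma<\beta}J_\gamma\ \text{ for limit ordinals }\beta .
\]
By induction, these sets decrease, and $J_\beta$ contains the image of $W_\beta$, in particular $T$. If $J_{\beta+1}=J_\beta$, then $J_\beta=T$ by Lemma~\ref{L:self}. Let $\delta$ be the least ordinal with $J_\delta=T$. The sequence decreases strictly up to $\delta$.

\begin{lemma}\label{L:delta}
Let $F$ be tame.
\begin{enumerate}
\item For every limit ordinal $\beta<\delta$, some $t\in\Fs W$ is supported by all $J_\gamma$ with $\gamma<\beta$, but not by $J_\beta$. Consequently, $\delta\le\kappa$.
\item We have $W_{\delta\cdot\omega}=T$. If $v$ is injective, then $W_\delta=T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $x\in J_\beta\setminus J_{\beta+1}$. By Corollary~\ref{C:tame}, there is a unique $t\in\Fs W$ with $v(t)=x$. It lies in $FJ_\gamma$ for all $\gamma<\beta$, because $x\in J_{\gamma+1}=v[\Fs J_\gamma]$. It does not lie in $FJ_\beta$. By Corollary~\ref{C:chains}, this is impossible for $\beta=\kappa$.

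(2) The connecting map $W_{\delta+\beta}\to W_\beta$ has image $T$ for every $\beta$. Indeed, this holds for $\beta=0$ since $J_\delta=T$. It passes to successors by applying $F$, and to limit ordinals by considering components. Taking $\beta=\delta\cdot n$ for $n<\omega$, we obtain $W_{\delta\cdot\omega}=T$. If $v$ is injective, then so are all later connecting maps, and hence $W_\delta=T$.
\end{proof}

For lower bounds we have to produce spurious elements. As in Section~\ref{S:sep}, we produce many at a time.

\begin{defn}\label{D:active}
Let $\sigma$ be an infinite cardinal.
\begin{enumerate}
\item For $\gamma\le\beta$, we write $R_\sigma(\gamma,\beta)$ if the image of $W_\beta\to W_\gamma$ contains at least $\sigma$ spurious elements.
\item Let $\rho$ be $1$ or a regular cardinal. We call $\rho$ \emph{$\sigma$-active} if there are an element $t\in F(X_0+X_1)$, with $|X_0|\le\theta$ and $|X_1|\le\sigma$, and a map $r\colon X_1\to\rho$ such that $X_1$ is positive, but $\{r<\xi\}$ is null for all $\xi<\rho$.
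\end{enumerate}
\end{defn}

For $\rho=1$, the condition on $r$ is vacuous. A $\sigma$-active cardinal is $\sigma'$-active for all $\sigma'\ge\sigma$. Moreover,
\begin{equation}\label{eq:mono}
R_\sigma(\gamma,\beta)\ \text{ implies }\ R_\sigma(\gamma',\beta')\qquad\text{whenever }\gamma\le\gamma'\le\beta'\le\beta .
\end{equation}

\begin{lemma}\label{L:produce}
Let $F$ be tame.
\begin{enumerate}
\item If $1$ is $\sigma$-active and $R_\sigma(\gamma,\beta)$ holds, then so does $R_\sigma(\gamma+1,\beta+1)$.
\item Let $\beta>\gamma$ be a limit ordinal whose cofinality is $\sigma$-active. If $R_\sigma(\gamma,\alpha)$ holds for all $\alpha$ with $\gamma\le\alpha<\beta$, then so does $R_\sigma(\gamma+1,\beta)$.
\item If $\gamma=0$ and the element $t$ witnessing activity is an operation, then both conclusions hold with $0$ in place of $\gamma+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with (2). Take $t$, $X=X_0+X_1$, and $r$ as in Definition~\ref{D:active}, for $\rho=\cf\beta$. Fix an injection $X_0\to T$ and a strictly increasing cofinal sequence $(\beta_\xi)_{\xi<\rho}$ in $\beta$ with $\beta_0\ge\gamma$. By a recursion of length $\sigma$, choose elements $y_{i,u}\in W_{\beta_{r(u)}}$, for $(i,u)\in\sigma\times X_1$, whose images in $W_\gamma$ are spurious and pairwise distinct.

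For $\gamma\le\alpha<\beta$ define $f_i^\alpha\colon X\to W_\alpha$ as follows. On $X_0$ it is the fixed injection. A point $u\in X_1$ with $\beta_{r(u)}\ge\alpha$ is sent to the image of $y_{i,u}$. On the remaining points, which form a null set, it is arbitrary. For fixed $i$, these maps commute with the connecting maps up to null sets. Hence the elements $Ff_i^\alpha(t)\in W_{\alpha+1}$ are compatible, and they define an element of $W_\beta$. Its image in $W_{\gamma+1}$ is $x_i=Ff_i^\gamma(t)$.

The map $f_i^\gamma$ is injective. The preimage of $T$ under it is $X_0$, and so is the preimage of $f_j^\gamma[X]$ for $j\ne i$. Since $X_0$ does not support $t$, Lemma~\ref{L:supp}(2) shows that the $x_i$ are spurious and pairwise distinct.

The proof of (1) is the same. We choose all $y_{i,u}$ in $W_\beta$ and use the elements $Ff_i^\beta(t)\in W_{\beta+1}$.

In (3), the set $\Fs W$ contains all $x_i$ as well as $FT=T$. By Corollary~\ref{C:tame}, the elements $v(x_i)$ are spurious and pairwise distinct.
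\end{proof}

\begin{theorem}\label{T:length}
Let $F$ be tame.
\begin{enumerate}
\item If $\delta=0$, the chain converges in exactly $\kappa$ steps.
\item If $0<\delta<\omega$, the length of $F$ is $\kappa+\omega$.
\item If $\delta$ is infinite, it is a regular cardinal $\lambda\le\kappa$, and the chain converges in exactly $\kappa+\lambda$ or exactly $\kappa+\lambda\cdot\omega$ steps. In the latter case, $v$ is not injective and $\kappa$ is uncountable.
\end{enumerate}
\end{theorem}
\begin{proof}
The chain cannot converge in fewer than $\kappa$ steps. So (1) is clear, and (2) follows from Lemma~\ref{L:delta}(2). Let $\delta$ be infinite. Then $\sigma_0=\min(|W\setminus T|,\theta)$ is infinite.

(a) \emph{The ordinal $\delta$ is a regular cardinal.} Take $t\in\Fs W$ with $v(t)\in J_1\setminus T$, and a small support $X$ of $t$. The sets $X_0=X\cap T$ and $X_1=X\setminus T$ show that $1$ is $\sigma_0$-active.

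Given a regular $\rho<\delta$, take $t$ as in Lemma~\ref{L:delta}(1) for $\beta=\rho$, and a small support $X$ of $t$. Put $X_0=X\cap J_\rho$ and $X_1=X\setminus J_\rho$. For $u\in X_1$, let $r(u)$ be the ordinal $\xi$ with $u\in J_\xi\setminus J_{\xi+1}$. Then $X_1$ is positive and $\{r<\xi\}=X\setminus J_\xi$ is null. So $\rho$ is $\sigma_0$-active. In both cases the witness is an operation.

Let $\lambda$ be the least regular cardinal with $\lambda\ge\delta$. Every limit ordinal below $\lambda$ has cofinality less than $\delta$. Hence Lemma~\ref{L:produce}(3) gives, by induction,
\begin{equation}\label{eq:R0}
R_{\sigma_0}(0,\beta)\qquad\text{for all }\beta<\lambda .
\end{equation}
Thus $J_\beta\ne T$ and $W_\beta\ne T$ for all $\beta<\lambda$. It follows that $\delta=\lambda$, and $\lambda\le\kappa$ by Lemma~\ref{L:delta}(1). If $W_\lambda=T$, the chain converges in exactly $\kappa+\lambda$ steps. From now on we assume that $W_\lambda\ne T$.

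(b) \emph{There are $\sigma\ge\sigma_0$ and $\gamma<\lambda$ such that $\lambda$ is $\sigma$-active and $R_\sigma(\gamma+1,\lambda)$ holds.} For $\beta<\lambda$, let $I_\beta\subseteq W_\beta$ be the intersection of the images of all $W_\alpha$ with $\beta\le\alpha<\lambda$. We have $I_0=T$, since $I_0\subseteq J_\lambda$. As $W_\lambda\ne T$, some $I_\beta$ differs from $T$. The components of an element of $I_\beta$ lie in the earlier sets $I_{\beta'}$, so the least such $\beta$ is a successor $\gamma+1$.

Take $t\in I_{\gamma+1}\setminus T$. For $\gamma\le\alpha<\lambda$, let $A_\alpha$ be the image of $W_\alpha\to W_\gamma$. The image of $W_{\alpha+1}\to W_{\gamma+1}$ is $FA_\alpha$, so every $A_\alpha$ supports $t$. Their intersection $I_\gamma=T$ does not.

The cardinals $|A_\alpha\setminus T|$ do not increase with $\alpha$, so they have a constant value $\sigma$ from some $\alpha_0$ on. By~\eqref{eq:R0} and~\eqref{eq:mono}, $\sigma\ge\sigma_0$. Put $X_0=T$ and $X_1=A_{\alpha_0}\setminus T$, and let $r(u)$ be the least $\alpha\geq\gamma$ with $u\notin A_\alpha$. These data show that $\lambda$ is $\sigma$-active. Since $R_\sigma(\gamma,\alpha)$ holds for $\gamma\le\alpha<\lambda$, Lemma~\ref{L:produce}(2) yields $R_\sigma(\gamma+1,\lambda)$.

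(c) \emph{For every $n\ge1$ there is $\gamma_n<\lambda\cdot n$ with $R_\sigma(\gamma_n,\lambda\cdot n)$.} The case $n=1$ is (b). By (a) and (b), the number $1$ and all regular $\rho\le\lambda$ are $\sigma$-active. Suppose that $\gamma_n$ is given. For all $\beta<\lambda$ we have $\gamma_n+\beta+1<\lambda\cdot n$, and we claim that
\[
R_\sigma(\gamma_n+\beta+1,\ \lambda\cdot n+\beta).
\]
For $\beta=0$ this follows from~\eqref{eq:mono}, and the successor step is Lemma~\ref{L:produce}(1). If $\beta$ is a limit ordinal, the induction hypothesis and~\eqref{eq:mono} give $R_\sigma(\gamma_n+\beta,\alpha)$ whenever $\gamma_n+\beta\le\alpha<\lambda\cdot n+\beta$. So Lemma~\ref{L:produce}(2) applies, and the claim is proved.

By~\eqref{eq:mono}, we obtain $R_\sigma(\lambda\cdot n,\lambda\cdot n+\beta)$ for all $\beta<\lambda$. Since $\lambda$ is $\sigma$-active, Lemma~\ref{L:produce}(2) shows that $\gamma_{n+1}=\lambda\cdot n+1$ is as required.

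By (c), no $W_{\lambda\cdot n}$ equals $T$. By Lemma~\ref{L:delta}(2), the chain converges in exactly $\kappa+\lambda\cdot\omega$ steps, and $v$ is not injective. Finally, Theorem~\ref{T:gap} shows that $\kappa\ne\omega$.
\end{proof}

\begin{corollary}\label{C:list}
The length of $F$ is one of the ordinals in~\eqref{eq:list} in each of the following cases:
\begin{enumerate}
\item there is no inner model with a measurable cardinal, and $2^\theta<\theta^{+\omega}$;
\item $F$ is $\aleph_n$-accessible for some $n<\omega$.
\end{enumerate}
\end{corollary}

Indeed, in both cases $F$ is decomposable by Proposition~\ref{P:dec}. It is tame in the first case because $|V_\kappa|\le\theta^\kappa\le2^\theta$, and in the second because all arities are less than $\aleph_n$. This proves Theorem~\ref{T:A}(2).

\begin{remark}\label{R:succ}
In case (2) of Theorem~\ref{T:length}, no operation has a positive set of cardinality at most $|W\setminus T|$. Otherwise, Lemma~\ref{L:produce}(1) and (3) would give $J_n\ne T$ for all $n<\omega$. (If $W\setminus T$ is finite, there would be a positive singleton, and the same proof works with $\sigma=1$.) Hence $W$ is small and $T$ supports every element of $FW$, so the chain converges in exactly $\kappa+1$ steps. Moreover, all operations of finite arity are constant, so $F$ is constant on nonempty finite sets.
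\end{remark}

For functors preserving intersections, tameness is not needed.

\begin{proposition}\label{P:int}
If $F$ preserves nonempty intersections, then $\kappa$ is regular and the length of $F$ is $\kappa$ or $\kappa+\omega$.
\end{proposition}
\begin{proof}
By Proposition~\ref{P:dec} and Theorem~\ref{T:sep}, $\kappa$ is regular. Let $x\in W_\omega$ have the components $x_n\in F^nW$. Since $F^n$ preserves nonempty intersections, there is a least set $A_n$ with $T\subseteq A_n\subseteq W$ and $x_n\in F^nA_n$. Put $A=\bigcup_nA_n$. Then $x_n=F^nv(x_{n+1})$ lies in $F^n(v[FA])$, so $A_n\subseteq v[FA]$ for all $n$. By Lemma~\ref{L:self}, $A=T$. Thus $x\in T$, which proves $W_\omega=T$.
\end{proof}

\section{Functors of Prescribed Length}\label{S:ex}

We prove Theorem~\ref{T:A}(1). In this section, $\lambda\le\kappa$ are given regular cardinals, and $\rho$ ranges over regular cardinals. We use the following functors:
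\begin{enumerate}
\item $\Pow_\kappa X$ is the set of subsets of $X$ of cardinality less than $\kappa$.
\item $Q_\rho X$ is the set $X^\rho$ modulo equality on a final segment of $\rho$.
\item $C_\rho X$ consists of the injective maps $\rho\to X$ and one further point $*$. Maps act by composition, and non-injective results are replaced by $*$.
\end{enumerate}

\begin{example}[Exactly $\kappa$ steps]\label{E:one}
For $\kappa=\omega$ take $FX=2\times X$. For $\kappa>\omega$ take
\[
FX=\kappa+\coprod_{\rho<\kappa}C_\rho X .
\]
The map $FV_\kappa\to V_\kappa$ is injective, by the argument of Remark~\ref{R:sep}(1). It is also surjective: a compatible family in the sets $C_\rho V_\alpha$ $(\alpha<\kappa)$ is either constantly $*$, or it eventually consists of compatible injective maps. So the chain converges in $\kappa$ steps.

We have $|T|\ge\kappa$. The map $a_1$ is not injective, since it merges all of $C_\omega T$. For $\rho<\kappa$, every singleton is positive for the operation $\id\in C_\rho\rho$, so $F$ is decomposable. Collapsing the final segments of $\rho$ defines a $\rho$-filtration for which all $Fp_\beta$ merge $\id$ and $*$. By Theorem~\ref{T:sep}, the separation ordinal is at least $\kappa$. Hence the chain does not converge earlier.
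\end{example}

\begin{example}[Exactly $\kappa+\lambda$ steps]\label{E:two}
Consider the $\kappa$-accessible functor
\[
G=\Pow_\kappa+\coprod_{\rho<\lambda}Q_\rho .
\]
For $\alpha<\kappa$, define $\bar\alpha\in T$ recursively by $\bar\alpha=\{\bar\beta:\beta<\alpha\}\in\Pow_\kappa T$. An induction on $\gamma$ shows that
\begin{equation}\label{eq:ord}
\bar\alpha\mathrel{E_\gamma}\bar\beta\quad\text{iff}\quad\min(\alpha,\gamma)=\min(\beta,\gamma).
\end{equation}
By Remark~\ref{R:sep}(1), the map $v\colon GV_\kappa\to V_\kappa$ is injective. Together with~\eqref{eq:ord}, this shows that the separation ordinal is $\kappa$. The operations $\rho\in\Pow_\kappa\rho$ $(\rho<\kappa)$ show that $G$ is decomposable, and so it is tame.

Let $M\subseteq T$ be a set of cardinality $\kappa$ such that $|a_\gamma[M]|<\kappa$ for all $\gamma<\kappa$. The sets $a_\gamma[M]\in V_{\gamma+1}$ are the components of an element $x_M\in W$. This element is spurious. Indeed, suppose that $x_M=v(A)$ with $A\in\Pow_\kappa W$. Every $m\in M$ agrees at each stage $\gamma<\kappa$ with some member of $A$. By regularity, one member of $A$ serves for cofinally many $\gamma$, so $m\in A$. This contradicts $|A|<\kappa$.

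By~\eqref{eq:ord}, the sets $M=\{\bar\alpha:\beta\le\alpha<\kappa\}$, for $\beta<\kappa$, give $\kappa$ distinct spurious elements. The operation $\{0\}\in\Pow_\kappa1$ shows that $1$ is $\kappa$-active. The operation $[\id]\in Q_\rho\rho$ shows the same for each $\rho<\lambda$. By Lemma~\ref{L:produce}(3), $R_\kappa(0,\beta)$ holds for all $\beta<\lambda$. Thus $\delta\ge\lambda$.

On the other hand, every element of $GW$ has a least support or has arity less than $\lambda$. In both cases its supports are closed under intersections of decreasing $\lambda$-sequences. By Lemma~\ref{L:delta}(1), $\delta\le\lambda$. Since $v$ is injective, Theorem~\ref{T:length} shows that the chain converges in exactly $\kappa+\lambda$ steps.
\end{example}

The functors of Example~\ref{E:one} preserve nonempty intersections, and so does $G=\Pow_\kappa$ in the case $\lambda=\omega$. Hence all lengths allowed by Proposition~\ref{P:int} occur.

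\begin{example}[Exactly $\kappa+\lambda\cdot\omega$ steps]\label{E:three}
Let $\kappa$ be uncountable. Put $\theta=\beth_\kappa$ and $\mu=\theta^+$, so that $\theta^{<\kappa}=\theta$ and $\theta^\kappa\ge\mu$. Let
\[
DX=\{(\xi,x,y)\in\theta\times X\times X:x\ne y\}+\{*\},
\]
where a map that merges $x$ and $y$ sends the triple to $*$. Let $H$ be the quotient of the functor $X\mapsto Q_\lambda(X^\mu)$ that identifies all elements of arity at most $\theta$. With $G$ as in Example~\ref{E:two}, consider the accessible functors
\[
F=G+D+H\qquad\text{and}\qquad F_0=G+D+1 .
\]
On nonempty sets, $F_0$ is a subfunctor of $F$, and the two agree on those of cardinality at most $\theta$.

(1) \emph{The terminal coalgebra $T$ of $F$ has cardinality $\theta$.} Since $\theta^{<\kappa}=\theta$, we have $|V_\alpha|\le\theta$ for all $\alpha<\kappa$. So the chains of $F$ and $F_0$ agree up to $W=V_\kappa$, and $v\colon FW\to W$ is constant on $HW$. Thus $v[FA]=v[F_0A]$ for all nonempty $A\subseteq W$.

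As $\kappa$ is regular and uncountable, every element of an $F_0$-coalgebra lies in a subcoalgebra of cardinality less than $\kappa$. Up to isomorphism there are at most $\theta$ such coalgebras, so $|\nu F_0|\le\theta$. The set $B=a_\kappa[T]$ satisfies $B=v[FB]=v[F_0B]$. Lemma~\ref{L:self}, applied to $F_0$, gives $|B|\le\theta$. Hence $FB=F_0B$, and $v$ is injective on this set by Remark~\ref{R:sep}(1). Therefore $E_{\kappa+1}=E_\kappa$, so $a_\kappa$ is injective and $|T|\le\theta$. The summand $D$ gives equality.

The operations of $F$ are thus those of $F_0$, and all elements of $FW$ have arity at most $\mu$. The arguments of Example~\ref{E:two} now show that $F$ is tame, that its separation ordinal is $\kappa$, and that $\delta=\lambda$.

(2) \emph{The set $W$ has at least $\mu$ spurious elements.} For $z\colon\kappa\to\theta$ put
\[
M_z=\{(z(\alpha),\bar\alpha,\overline{\alpha+1}):\alpha<\kappa\}\subseteq DT\subseteq T .
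\]
By~\eqref{eq:ord}, the map $a_{\gamma+1}$ sends all triples with $\alpha\ge\gamma$ to $*$. So the spurious element $x_{M_z}$ is defined. Suppose that $z(\alpha)\ne z'(\alpha)$, and let $\gamma>\alpha$. Then the image under $a_{\gamma+1}$ of the $\alpha$th triple of $M_z$ does not lie in $a_{\gamma+1}[M_{z'}]$. Hence the $\theta^\kappa$ elements $x_{M_z}$ are distinct.

(3) \emph{We have $W_\lambda\ne T$.} The number $1$ and all $\rho<\lambda$ are $\mu$-active, with operations as witnesses. By (2) and Lemma~\ref{L:produce}(3), $R_\mu(0,\beta)$ holds for all $\beta<\lambda$.

Let $X=\lambda\times\mu$, and let $t\in HX$ be represented by the sequence of maps $u\mapsto(\xi,u)$, for $\xi<\lambda$. In $Q_\lambda(X^\mu)$ this sequence has arity $\mu$, so $t$ is not the collapsed point. A constant map sends $t$ to that point, so $X$ is positive. The sets $\xi\times\mu$ with $\xi<\lambda$ are null. Thus $\lambda$ is $\mu$-active, and Lemma~\ref{L:produce}(2) gives $R_\mu(1,\lambda)$.

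By Theorem~\ref{T:length}, the chain converges in exactly $\kappa+\lambda\cdot\omega$ steps. The smallest ordinal obtained in this way is $\omega_1+\omega\cdot\omega$.
\end{example}

\section{A Functor of Length $\omega\cdot3$}

We finally show that decomposability cannot be dropped. An ultrafilter is \emph{countably complete} if it is closed under countable intersections.

\begin{theorem}\label{T:large}
Let $\mu$ be an infinite cardinal of countable cofinality such that $\mu^+$ carries a countably complete uniform ultrafilter. Then there is an accessible set functor whose terminal-coalgebra chain converges in exactly $\omega\cdot3$ steps.
\end{theorem}
\begin{proof}
Let $U$ be such an ultrafilter on $X=\mu^+$, and let $LY=Y^X/U$ be the ultrapower functor. Countable completeness implies that $L$ preserves limits of $\omega^{\mathrm{op}}$-chains. It also implies that $L$ preserves finite-to-one maps, since the sizes of an $X$-indexed family of finite fibres are constant on a member of $U$.

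Call $[f]\in LY$ \emph{injective} if $f$ is injective on a member of $U$. The other elements form a subfunctor of $L$. Let $L'$ consist of two copies of $L$ glued along this subfunctor, and put
\[
FY=\mu+Y\times Y+\Pow_\omega Y+L'Y .
\]
This functor is accessible. It preserves finite-to-one maps and nonempty countable intersections.

(1) \emph{The chain converges in $\omega\cdot3$ steps.} The map $FV_\omega\to V_\omega$ keeps the four summands apart. It is injective on the first three and at most two-to-one on the last. Hence all maps $V_{\omega+n}\to V_\omega$ are finite-to-one, and the fibres of $V_{\omega\cdot2}\to V_\omega$ have at most $2^{\aleph_0}$ elements. Choose a map $k\colon V_{\omega\cdot2}\to2^\omega$ that is injective on each fibre.

For every $f\colon X\to V_{\omega\cdot2}$, countable completeness makes $k\cdot f$ constant on a member of $U$. So if $[f]$ is injective, then so is its image in $LV_\omega$, and the two copies of $[f]$ remain distinct in $L'V_\omega$. Since $L$ preserves the limit $V_{\omega\cdot2}$, the map $FV_{\omega\cdot2}\to V_{\omega\cdot2}$ is injective on the last summand. It is injective on the other summands as before. Thus the next $\omega$ steps form a decreasing sequence of subsets, whose intersection $F$ preserves.

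(2) \emph{There are distinct $b,c\in T$ with $b\mathrel{E_\omega}c$.} The summands $\mu$ and $Y\times Y$ give an injection $s\colon\mu^\omega\to T$ with $s(z_0,z_1,\dots)=(z_0,s(z_1,z_2,\dots))$. The element $a_n(s(z))$ depends only on the first $n$ entries of $z$. By K\"onig's theorem $\mu^\omega\ge\mu^+$, so there is an injection $f\colon X\to T$ such that every $a_n\cdot f$ takes at most $\mu$ values. As $U$ is uniform, no $[a_n\cdot f]$ is injective. Let $b$ and $c$ be the two copies of $[f]$ in $L'T$.

(3) \emph{The chain does not converge earlier.} Let $y\in T$ satisfy $y=(b,y)$, and put $y_0=(c,y)$ and $y_{n+1}=(b,y_n)$. The $y_n$ are pairwise distinct, and $y_n\mathrel{E_{\omega+n}}y$ for all $n$. So for $M=\{y_n:n<\omega\}$, the sets $a_\gamma[M]$ with $\gamma<\omega\cdot2$ are finite. They are the components of an element of $V_{\omega\cdot2}$.

By (1), the map $a_{\omega\cdot2}$ is injective, so the cardinalities of these sets are unbounded. Hence they are not the images of one finite subset of $V_{\omega\cdot2}$, and $FV_{\omega\cdot2}\to V_{\omega\cdot2}$ is not surjective. Due to the summand $Y\times Y$, none of the maps $FV_{\omega\cdot2+n}\to V_{\omega\cdot2+n}$ is surjective either.
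\end{proof}

If $\chi$ is strongly compact, then $\mu=\chi^{+\omega}$ satisfies the hypothesis. Indeed, the filter generated by the final segments of $\mu^+$ is $\chi$-complete, so it extends to a $\chi$-complete ultrafilter. This proves Theorem~\ref{T:B}(2). The separation ordinal of the above functor is $\omega\cdot2$, so Theorem~\ref{T:sep} also fails without decomposability.

\section{Summary}

We have shown that the lengths of set functors are precisely the ordinals $\kappa$, $\kappa+\lambda$, and $\kappa+\lambda\cdot\omega$ of~\eqref{eq:list}, assuming a weak form of GCH and that there is no inner model with a measurable cardinal. Here $\kappa$ is the number of steps needed to separate behaviours, and $\lambda$ governs the removal of the spurious elements of $V_\kappa$. All these lengths occur in ZFC. The recurring bound $\omega+\omega$ is the case $\kappa=\lambda=\omega$, and any longer countable length requires an inner model with a measurable cardinal. Three questions remain.

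\begin{oproblem}
\begin{enumerate}
\item Can the chain of a set functor converge in exactly $\kappa+1$ steps, for a regular cardinal $\kappa$?
\item Can the assumption $2^\mu<\mu^{+\omega}$ be removed from Theorem~\ref{T:A}(2)?
\item Which countable lengths occur in the presence of large cardinals, and what is the exact consistency strength of a set functor of length $\omega\cdot3$?
\end{enumerate}
\end{oproblem}

\end{document}
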